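\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Erf}[1]{E_{\rm rf}^{(#1)}}
\newcommand{\Esc}[1]{E_{\rm sc}^{(#1)}}

\begin{document}
\title{A Short Proof of the Reverse Shannon Theorem under R\'enyi Divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A noisy channel can be simulated by noiseless communication and unlimited
shared randomness. Li, Li and Yu determined how well this can be done when the
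error is a R\'enyi divergence of order $\alpha\in[0,\infty]$. They found the
minimum communication rate, the reliability function above it, and the strong
converse exponent below it. We give a short proof of all three results, for all
orders and rates. The two difficult bounds, the converse for the reliability
function and the achievability of the strong converse exponent, follow from a
single elementary lemma: change the order of a tilted distribution slightly,
one letter at a time, and stop when the mean log-likelihood ratio crosses the
communication rate. This replaces the method of types, the symmetrization, the
G\"artner--Ellis theorem and the applications of Sion's theorem in the original
proof. The only concentration tool needed is Chebyshev's inequality.
\end{abstract}

\section{Introduction}

The reverse Shannon theorem~\cite{BSST} gives the capacity $I(W)$ of a discrete
memoryless channel $W$ a second operational meaning. It is the least rate of
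noiseless communication with which two parties who share unlimited randomness
can imitate $W$, on every input, with vanishing total variation error. Later
work treated exact simulation~\cite{HJMR,CLMW} and finite
blocklengths~\cite{CRBT}.

The large deviations of this task were determined in three concurrent papers.
Oufkir, Cao, Cheng and Berta~\cite{OCCB} measured the error in total variation,
and Oufkir, Yao and Berta~\cite{OYB} in purified distance. Li, Li and
Yu~\cite{LLY} used the R\'enyi divergence of any order $\alpha\in[0,\infty]$.
They showed that the minimum rate is $I(W)$ for $\alpha\in(0,1]$ and is the
R\'enyi capacity $I_\alpha(W)$ otherwise, and they deduced this from exact
formulas for the reliability function and the strong converse exponent.

Two of the bounds behind these formulas are hard, because they require a lower
estimate for the probability of a rare event. One is the converse for the
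reliability function. Its proof in~\cite{LLY} symmetrizes the simulation,
compares it with a universal distribution built from types, and applies the
G\"artner--Ellis theorem and Sion's minimax theorem, with four cases according
to the order and the rate. The other is the achievability of the strong converse
exponent for $\alpha\in(0,1)$. There the proof uses a variational formula
obtained from Sion's theorem, an auxiliary channel for each input type, and a
compactness and continuity argument. The corresponding steps in~\cite{OCCB} use
a de Finetti reduction and the method of types, and the achievability proof
in~\cite{OYB} uses auxiliary channels, input types and Chebyshev's inequality.

In this paper we reprove the theorems of~\cite{LLY} in full. The
simplifications are the following.
\begin{enumerate}
\item One lemma gives both hard bounds. We tilt the $i$th letter with its own
parameter $t_i\in[a,b]$. The logarithmic cost of this change of measure is at
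most $n$ times the claimed exponent plus $\sum_i t_iZ_i$, where $Z_i$ is, up to
sign, a log-likelihood ratio minus the rate. Lemma~\ref{lem:balance} chooses the
$t_i$ so that $\sum_it_iZ_i$ is essentially at most
$\min\{a\sum_iZ_i,\,b\sum_iZ_i\}$. In each of the two problems this last term
cancels. The lemma is proved by raising the $t_i$ one at a time until a mean
changes sign. No auxiliary optimization problem has to be solved, and the
converse for the reliability function is the same argument for all
$\alpha\in(0,\infty)$ and all rates.
\item The simulation model enters only through two pointwise inequalities,
Lemmas~\ref{lem:sampling} and~\ref{lem:domination}. They give every remaining
bound in a few lines. This includes the order $\alpha=0$, for which~\cite{LLY}
uses subadditivity and a limit in the order. It also gives the value of the
order-zero reliability function at the rate $I_0(W)$, which is not covered
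there.
\end{enumerate}
The only outside results we use are the classical facts about R\'enyi capacity
collected in Lemma~\ref{lem:capacity}.

Several ingredients are known. Lemma~\ref{lem:sampling} combines the truncated
rejection sampler of~\cite{LLY} with the pointwise rounding inequality of
Oufkir, Fawzi and Berta~\cite[Prop.~2.1]{OFB}. Lemma~\ref{lem:domination} is the
usual converse for simulation~\cite{CLMW,CRBT,LLY}, and the easy bounds,
Propositions~\ref{prop:upper} and~\ref{prop:sc-conv}, are streamlined versions
of arguments in~\cite{LLY}. Changing to a tilted measure is standard in the
theory of error exponents~\cite{SGB,Haroutunian}. The closest precedent for
Lemma~\ref{lem:balance} is Augustin's proof of the sphere packing
bound~\cite{Augustin}, as developed by Nakibo\u{g}lu~\cite{NakSPB}, which avoids
types by choosing an order for each codeword with the intermediate value
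theorem. We use a discrete version of that choice, by time-sharing between
neighbouring orders, so that no optimizer has to depend continuously on the
order. Our contribution is this lemma and the reduction of both hard bounds to
it.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:results} states
the problem and the theorems. Section~\ref{sec:rf} treats the reliability
function and Section~\ref{sec:sc} the strong converse exponent.
Section~\ref{sec:conclusion} concludes. The formula for the simulation rate is
deduced in the Appendix.

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Basic Notation}

Alphabets are finite. Logarithms are natural; the formulas in the theorems are
the same in bits. We write $|z|^+=\max\{z,0\}$. Inequalities and minima between
functions are pointwise. For a channel $W:\cX\to\cY$, the output distribution on
input $x$ is $W_x$, the joint distribution with an input distribution $P$ is
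$P\cdot W$, and the $n$-fold memoryless extension is $W^n$.

\subsection{R\'enyi Divergence and Information Measures}

For a distribution $P$ and a nonnegative function $Q$ on the same set, let
\begin{equation}
D_\alpha(P\|Q):=\frac1{\alpha-1}\log\sum_{y\in\supp P}
P(y)\Big(\frac{P(y)}{Q(y)}\Big)^{\alpha-1},
\qquad \alpha\in[0,\infty)\setminus\{1\},
\end{equation}
with $P(y)/0=\infty$. In particular $D_0(P\|Q)=-\log Q(\supp P)$. The limiting
cases are the relative entropy $D_1=D$ and
$D_\infty(P\|Q)=\max_{y\in\supp P}\log(P(y)/Q(y))$. Thus $D_\alpha$ is the
logarithm of a power mean of $P/Q$ under $P$. Consequently it is nondecreasing
in $\alpha$, it is nonnegative when $Q$ is a distribution, and
\begin{equation}\label{eq:scale}
Q'\le MQ\quad\Longrightarrow\quad D_\alpha(P\|Q')\ge D_\alpha(P\|Q)-\log M .
\end{equation}

The R\'enyi capacity of $W$ is
$I_\alpha(W):=\max_P\min_QD_\alpha(P\cdot W\|P\times Q)$, where $P$ and $Q$ range
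over distributions on $\cX$ and $\cY$. Its value at $\alpha=1$ is the Shannon
capacity $I(W)$. We abbreviate $I_\alpha(W)$ to $I_\alpha$.

\begin{lemma}[Known properties]\label{lem:capacity}
Let $W$ be a channel between finite alphabets.
\begin{enumerate}[(i)]
\item \cite[Prop.~1]{Csiszar}, \cite[Thm.~34]{vEH} For $\alpha\in[0,\infty]$,
\[
I_\alpha=\min_Q\max_xD_\alpha(W_x\|Q)\le\log|\cY| .
\]
A minimizing distribution $Q$ is called a \emph{center} of order $\alpha$.
\item \cite{Sibson} For $t>0$,
\[
I_{1+t}=\max_P\frac{1+t}{t}\log\sum_y\Big(\sum_xP(x)W_x(y)^{1+t}\Big)^{\frac1{1+t}} .
\]
\item \cite{Arimoto,NakCenter} The function $\alpha\mapsto I_\alpha$ is
nondecreasing and continuous on $[0,\infty]$, and $I_\alpha(W^n)=nI_\alpha(W)$.
\end{enumerate}
\end{lemma}

\section{Problem Statement and Main Results}\label{sec:results}

\subsection{Channel Simulation}

A \emph{simulation with $L$ messages} is a channel of the form
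\begin{equation}\label{eq:simulation}
N_x(y)=\sum_\omega p(\omega)\sum_{j=1}^L
\mathcal E(j|x,\omega)\,\mathcal D(y|j,\omega).
\end{equation}
Here $\omega\sim p$ is randomness of any size shared by Alice and Bob,
$\mathcal E$ is Alice's stochastic encoder, and $\mathcal D$ is Bob's stochastic
decoder. The \emph{cost} of $N$ is $\log L$, and its error is
\begin{equation}
D_\alpha(W,N):=\max_xD_\alpha(W_x\|N_x)=\max_PD_\alpha(P\cdot W\|P\cdot N).
\end{equation}
Let $\sD_\alpha(W,c)$ be the infimum of $D_\alpha(W,N)$ over simulations of cost
at most $c$. It is nondecreasing in $\alpha$.

A sequence of costs $c_n\ge0$ has \emph{rate} $\limsup_nc_n/n$. The R\'enyi
simulation rate $R_{\rm RST}^{(\alpha)}(W)$ is the infimum of the rates of
sequences with $\sD_\alpha(W^n,c_n)\to0$. The reliability function and the
strong converse exponent are
\begin{align}
\Erf{\alpha}(W,r)&:=\sup_{(c_n)}\,\liminf_{n\to\infty}\,
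-\frac1n\log\sD_\alpha(W^n,c_n),\\
\Esc{\alpha}(W,r)&:=\inf_{(c_n)}\,\limsup_{n\to\infty}\,
\frac1n\sD_\alpha(W^n,c_n),
\end{align}
where $(c_n)$ ranges over the sequences of rate at most $r$.

\subsection{Main Results}

The following are Theorems 1--3 of~\cite{LLY}, with the case $\alpha=0$,
$r=I_0$ added to Theorem~\ref{thm:rf}. They hold for every channel $W$ between
finite alphabets and every $r\ge0$.

\begin{theorem}\label{thm:rate}
The R\'enyi simulation rate is
\begin{equation}
R_{\rm RST}^{(\alpha)}(W)=\begin{cases}
I(W),&\alpha\in(0,1],\\
I_\alpha(W),&\alpha\in\{0\}\cup(1,\infty].
\end{cases}
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:rf}
If $r\ge I_\infty$, then $\Erf{\alpha}(W,r)=\infty$ for all $\alpha$. If
$r<I_\infty$, then
\begin{equation}\label{eq:rf}
\Erf{\alpha}(W,r)=\begin{cases}
\sup\limits_{\beta\ge1}\,(\beta-1)(r-I_\beta),&\alpha\in(0,1],\\
\Big|\sup\limits_{\beta\ge\alpha}\,(\beta-1)(r-I_\beta)\Big|^+,&\alpha\in(1,\infty),\\
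0,&\alpha=\infty.
\end{cases}
\end{equation}
Finally, $\Erf{0}(W,r)$ is $0$ for $r<I_0$ and $\infty$ for $r\ge I_0$.
\end{theorem}

\begin{theorem}\label{thm:sc}
The strong converse exponent is
\begin{equation}\label{eq:sc}
\Esc{\alpha}(W,r)=\begin{cases}
\max\limits_{\alpha\le\beta\le1}\frac{\alpha(1-\beta)}{\beta(1-\alpha)}(I_\beta-r),
&\alpha\in(0,1),\\
|I_\alpha-r|^+,&\alpha\in\{0\}\cup[1,\infty].
\end{cases}
\end{equation}
\end{theorem}

\section{Reliability Function}\label{sec:rf}

This section proves Theorem~\ref{thm:rf}. We first give the achievability bound,
then the balancing lemma, and then the converse. For $\alpha\in(0,\infty)$ put
\begin{equation}
s:=|\alpha-1|^+,\qquad G:=\sup_{t\ge s}\,t(r-I_{1+t}).
\end{equation}
The first two lines of~\eqref{eq:rf} both equal $|G|^+$.

\subsection{Achievability Bound}

\begin{lemma}\label{lem:sampling}
Let $V:\cX\to\cY$ be a channel, $Q$ a distribution on $\cY$, $M\ge1$ a real
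number and $L\ge1$ an integer. There is a simulation $N$ with $L$ messages such
that
\begin{equation}
N_x\ge(1-e^{-L/M})\min\{V_x,MQ\}\qquad\text{for all }x .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Alice and Bob share independent samples $Y_1,\dots,Y_L$ from $Q$. Alice examines
them in turn and accepts $Y_j$ with probability $\min\{1,V_x(Y_j)/(MQ(Y_j))\}$.
She sends the first accepted index, or $1$ if there is none, and Bob outputs the
sample with that index. A round, once reached, draws and accepts $y$ with
probability $\min\{V_x(y),MQ(y)\}/M$. These probabilities sum to at most $1/M$,
so round $j$ is reached with probability at least $(1-1/M)^{j-1}$. It remains to
note that $\frac1M\sum_{j=1}^L(1-1/M)^{j-1}=1-(1-1/M)^L\ge1-e^{-L/M}$.
\end{IEEEproof}

\begin{proposition}\label{prop:upper}
The costs $c_n=\log\lceil n^2e^{nr}\rceil$ have rate $r$, and
\begin{equation}\label{eq:upper}
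\sD_\alpha(W^n,c_n)\le2e^{-n^2}+\begin{cases}
\frac1{\alpha-1}\log\big(1+e^{n(\alpha-1)(I_\alpha-r)}\big),&\alpha\in(1,\infty),\\
n|I_\alpha-r|^+,&\alpha\in\{0,\infty\}.
\end{cases}
\end{equation}
\end{proposition}
\begin{IEEEproof}
Apply Lemma~\ref{lem:sampling} with $M=e^{nr}$, $L=\lceil n^2M\rceil$ and $Q$ a
center of order $\alpha$ of $W^n$. Fix $x^n$ and write $P=W^n_{x^n}$, so that
$D_\alpha(P\|Q)\le nI_\alpha$. By~\eqref{eq:scale}, the factor $1-e^{-L/M}$ adds
at most $-\log(1-e^{-n^2})\le2e^{-n^2}$ to the divergence. It remains to bound
$D_\alpha(P\|T)$ for $T=\min\{V_{x^n},MQ\}$.

For $\alpha>1$ take $V=W^n$. Then $P/T=\max\{1,P/(MQ)\}$ on $\supp P$. This
gives the bound for $\alpha=\infty$, and also for finite $\alpha$, since
$\max\{1,u\}^{\alpha-1}\le1+u^{\alpha-1}$.

For $\alpha=0$ let $V_{x^n}$ be $Q$ conditioned on $\supp P$. Then
$T(\supp P)=\min\{1,MQ(\supp P)\}$, so $D_0(P\|T)=|D_0(P\|Q)-nr|^+$.
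\end{IEEEproof}

All the lower bounds in Theorem~\ref{thm:rf} follow, because
$\sD_\alpha\le\sD_\beta$ for $\alpha\le\beta$. Taking $\beta=\infty$ shows that
$\sD_\alpha(W^n,c_n)=O(n)$, so $\Erf{\alpha}(W,r)\ge0$. Taking a finite
$\beta>1$ with $\beta\ge\alpha$, and using $\log(1+u)\le u$, gives
$\Erf{\alpha}(W,r)\ge(\beta-1)(r-I_\beta)$. If $r\ge I_\infty$, or if $\alpha=0$
and $r\ge I_0$, the error is at most $2e^{-n^2}$ and the exponent is infinite.

\subsection{The Balancing Lemma}

The next lemma is the main step, here and in Section~\ref{sec:sc}. It assumes
nothing about how the random variables depend on $t$, except that their means
are bounded.

\begin{lemma}\label{lem:balance}
Let $0\le a<b<\infty$ and $\epsilon>0$, and let $\cU$ be a finite set. For
$t\in[a,b]$ and $u\in\cU$, let $Z_{t,u}$ be a real random variable with finitely
many values, and suppose that $|\E Z_{t,u}|\le C$ for all $t,u$. Then there is
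an integer $K$ and, for every large $n$, a set $\cT_n\subset[a,b]^n$ of $Kn+1$
\emph{schedules} with the following property. For each $u^n\in\cU^n$ there is a
schedule $t^n\in\cT_n$ such that independent variables $Z_i\sim Z_{t_i,u_i}$ and
their sum $S=\sum_{i=1}^nZ_i$ satisfy
\begin{equation}\label{eq:balance}
\sum_{i=1}^nt_iZ_i\le\min\{aS,bS\}+n\epsilon
\end{equation}
on an event of probability at least $3/4$. If $\E Z_{b,u}\ge0$ for all $u$, then
also $S\ge-n\epsilon$ on that event.
\end{lemma}
\begin{IEEEproof}
Choose $K$ so that $\delta=(b-a)/K$ satisfies $C\delta\le\epsilon/2$. Start from
$(a,\dots,a)$ and raise the entries by $\delta$ one at a time, sweeping $K$
times from left to right, until $(b,\dots,b)$ is reached. This lists $Kn+1$
schedules. The entries of each lie in $\{t,t+\delta\}$ for some $t\in[a,b]$.

Given $u^n$, take the first schedule with $\E S\ge0$, or the last schedule if
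there is none. We claim that
\begin{equation}\label{eq:means}
\sum_it_i\,\E Z_i\le\min\{a\,\E S,\ b\,\E S\}+2bC+n\epsilon/2 .
\end{equation}
If the schedule is $(a,\dots,a)$ with $\E S\ge0$, or $(b,\dots,b)$ with
$\E S<0$, the left side equals the minimum. Otherwise $\E S\ge0$ and the
preceding schedule has a negative mean. The two differ in one entry, so
$\E S\le2C$. The minimum is then nonnegative, and the left side is at most
$t\,\E S+n\delta C\le2bC+n\epsilon/2$. This proves~\eqref{eq:means}.

Only finitely many of the $Z_{t,u}$ are used. Hence $S$ and $\sum_it_iZ_i$ have
variance $O(n)$, uniformly in $u^n$. By Chebyshev's inequality, for large $n$
both are within $n^{2/3}$ of their means with probability at least $3/4$. On
this event~\eqref{eq:means} implies~\eqref{eq:balance} for large $n$. If
$\E Z_{b,u}\ge0$ for all $u$, the last schedule has $\E S\ge0$, hence so does
the chosen one, and $S\ge-n^{2/3}\ge-n\epsilon$.
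\end{IEEEproof}

\subsection{Converse Bound}

\begin{lemma}\label{lem:domination}
If $N$ is a simulation of cost at most $c$, there is a distribution $Q$ such
that $N_x\le e^cQ$ for all $x$. Consequently, for all $\alpha\in[0,\infty]$,
\begin{equation}\label{eq:lower}
\sD_\alpha(W^n,c)\ge|nI_\alpha-c|^+ .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Replacing $\mathcal E(j|x,\omega)$ by $1$ in~\eqref{eq:simulation} gives an upper
bound that does not depend on $x$ and has total mass $L\le e^c$. Now
\eqref{eq:lower} follows from~\eqref{eq:scale} and
Lemma~\ref{lem:capacity}~(i),~(iii).
\end{IEEEproof}

For $r<I_\alpha$ the right side of~\eqref{eq:lower} tends to infinity along every
sequence of rate at most $r$, so $\Erf{\alpha}(W,r)=0$. This settles the orders
$0$ and $\infty$. The next proposition completes the proof of
Theorem~\ref{thm:rf}.

\begin{proposition}\label{prop:rf-conv}
If $\alpha\in(0,\infty)$ and $0\le r<I_\infty$, then $\Erf{\alpha}(W,r)\le|G|^+$.
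\end{proposition}
\begin{IEEEproof}
\emph{Step 1: restriction to an event.} Let $\phi(z)=\int_0^ze^{(\alpha-1)v}\,dv$.
This function is increasing and satisfies $\phi(z)\ge1-e^{-z}$. For
distributions $\mu,\nu$ and any $A\subseteq\supp\mu$,
\begin{equation}\label{eq:event}
\phi\big(D_\alpha(\mu\|\nu)\big)
=\sum_{\supp\mu}\mu\,\phi\Big(\log\frac\mu\nu\Big)
\ge\sum_A\mu\Big[\phi\Big(\log\frac\mu\nu\Big)-1\Big].
\end{equation}
Indeed, each term outside $A$ is at least $\mu-\nu$, so together they contribute
at least $-\mu(A)$. Moreover, there is a $\kappa>0$ such that
\begin{equation}\label{eq:growth}
\phi(z)-1\ge\kappa e^{sz}\qquad\text{for all large }z .
\end{equation}
This is clear for $\alpha\ge1$, and for $\alpha<1$ it holds because
$\phi(\infty)=1/(1-\alpha)>1$.

\emph{Step 2: tilting.} For $t>0$ let $P_t$ attain the maximum in
Lemma~\ref{lem:capacity}~(ii), and let $P_0$ be any input distribution. By that
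formula, the equation
\begin{equation}
\sum_xP_t(x)W_x(y)^{1+t}=e^{tI_{1+t}}Q_t(y)^{1+t}
\end{equation}
defines a distribution $Q_t$. On the support of $P_t\cdot W$ put
\begin{equation}\label{eq:pi}
\ell_t(x,y)=\log\frac{W_x(y)}{Q_t(y)},\qquad
\pi_t(x,y)=P_t(x)W_x(y)\,e^{t(\ell_t(x,y)-I_{1+t})}.
\end{equation}
Summing over $x$ shows that $\pi_t$ is a distribution with $Y$-marginal $Q_t$.
Let $m_t$ be the mean of $\ell_t$ under $\pi_t$. For $t>0$ we have
$m_t\ge I_{1+t}$, because $t(m_t-I_{1+t})=D(\pi_t\|P_t\cdot W)\ge0$. Also
$m_0\ge0$, being a mutual information. Since $W_x(y)\le1$, $m_t$ is at most the
entropy of $Q_t$. Thus $0\le m_t\le\log|\cY|$ for all $t$.

\emph{Step 3: balancing.} Since $r<I_\infty$, we can fix $b>s$ with $I_{1+b}>r$.
In particular $G$ is finite. Let $0<\epsilon<(I_{1+b}-r)/2$. Apply
Lemma~\ref{lem:balance} on $[s,b]$, with $\cU$ a single point, to
\[
Z_t=\ell_t(X,Y)-r-2\epsilon,\qquad (X,Y)\sim\pi_t .
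\]
The means are bounded and $\E Z_b\ge0$. Let $t^n$ be the resulting schedule, and
let $P$, $Q$ and $\pi$ be the products of the $P_{t_i}$, $Q_{t_i}$ and
$\pi_{t_i}$.

Let $(c_n)$ have rate at most $r$, and let $N$ be any simulation for $W^n$ of
cost at most $c_n$. By Lemma~\ref{lem:domination}, $N_{x^n}\le e^{c_n}Q'$ for
some distribution $Q'$. Under $\pi$ we have $Y^n\sim Q$, so Markov's inequality
gives $Q'(Y^n)\le4Q(Y^n)$ with probability at least $3/4$. Let
$A\subseteq\supp\pi$ be the set on which this and both conclusions of
Lemma~\ref{lem:balance} hold. Then $\pi(A)\ge1/2$. On $A$, for large $n$,
\begin{align}
\log\frac{W^n}{N}&\ge S+n(r+2\epsilon)-c_n-\log4
\ \ge\ S+\tfrac32n\epsilon\ \ge\ \tfrac12n\epsilon,\label{eq:gain}\\
\log\frac{\pi}{P\cdot W^n}&=\sum_it_iZ_i+\sum_it_i(r+2\epsilon-I_{1+t_i})
\ \le\ sS+nG_\epsilon,\label{eq:cost}
\end{align}
where $G_\epsilon:=G+(1+2b)\epsilon$.

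Apply~\eqref{eq:event} with $\mu=P\cdot W^n$ and $\nu=P\cdot N$. On $A$, the
bracket is at least $\kappa e^{sS}$ by \eqref{eq:gain} and~\eqref{eq:growth}, and
$\mu\ge\pi e^{-sS-nG_\epsilon}$ by~\eqref{eq:cost}. The factors $e^{\pm sS}$
cancel, leaving
\begin{equation}
\phi\big(D_\alpha(W^n,N)\big)\ge\tfrac{\kappa}{2}\,e^{-nG_\epsilon}.
\end{equation}
Since $\phi(z)\le e^sz$ on $[0,1]$, it follows that
$\sD_\alpha(W^n,c_n)\ge\min\{1,\frac\kappa2e^{-s-nG_\epsilon}\}$ for large $n$.
Hence $\Erf{\alpha}(W,r)\le|G_\epsilon|^+$. Let $\epsilon\to0$ with $b$ fixed.
\end{IEEEproof}

\section{Strong Converse Exponent}\label{sec:sc}

This section proves Theorem~\ref{thm:sc}. Let $\Gamma$ denote the right side
of~\eqref{eq:sc}.

\subsection{Achievability Bound}

\begin{proposition}\label{prop:sc-ach}
For all $\alpha\in[0,\infty]$ and $r\ge0$, $\Esc{\alpha}(W,r)\le\Gamma$.
\end{proposition}
\begin{IEEEproof}
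For $\alpha\in\{0\}\cup(1,\infty]$, divide~\eqref{eq:upper} by $n$ and let
$n\to\infty$. For $\alpha=1$, use $\sD_1\le\sD_\beta$ and let $\beta\searrow1$.
From now on let $\alpha\in(0,1)$ and $\rho=\alpha/(1-\alpha)$.

\emph{Step 1: tilting.} For $t\in[0,1]$ let $\beta=\rho/(\rho+t)$. Then
$\beta\in[\alpha,1]$ and $t=\frac{\alpha(1-\beta)}{\beta(1-\alpha)}$, so
$t(I_\beta-r)\le\Gamma$. Let $Q_t$ be a center of order $\beta$ of $W$. Define
distributions on $\cY$ by $V_{0,x}=W_x$ and
\[
V_{t,x}=W_x^\beta\,Q_t^{1-\beta}\,e^{(1-\beta)D_\beta(W_x\|Q_t)},\qquad t>0 .
\]
Both $W_x$ and $Q_t$ are positive on $\supp V_{t,x}$. Taking logarithms there
gives
\begin{equation}\label{eq:tilt}
\rho\log\frac{V_{t,x}}{W_x}+t\log\frac{V_{t,x}}{Q_t}
=tD_\beta(W_x\|Q_t)\le tI_\beta .
\end{equation}
For $Y\sim V_{t,x}$ put $Z_{t,x}=r-\log\big(V_{t,x}(Y)/Q_t(Y)\big)$.
Then~\eqref{eq:tilt} implies
\begin{equation}\label{eq:letter}
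\rho\log\frac{V_{t,x}(Y)}{W_x(Y)}\le\Gamma+tZ_{t,x}.
\end{equation}
The means $\E Z_{t,x}=r-D(V_{t,x}\|Q_t)$ are bounded, because
$0\le D(V_{t,x}\|Q_t)\le I_\beta\le I_1$. For $t>0$ this follows by
averaging~\eqref{eq:tilt} under $V_{t,x}$, and for $t=0$ from the choice of
$Q_0$.

\emph{Step 2: balancing.} Fix $\epsilon>0$ and apply Lemma~\ref{lem:balance} on
$[0,1]$ with $\cU=\cX$. For each input $x^n$, let $t^n$ be the schedule it
provides and put $V_{x^n}=\prod_iV_{t_i,x_i}$. This defines a channel $V$. Let
$Q$ be the average of the products $Q_{t^n}=\prod_iQ_{t_i}$ over all $Kn+1$
schedules. Apply Lemma~\ref{lem:sampling} to $V$ and $Q$ with
$L=M=\lceil(Kn+1)e^{nr}\rceil$. The costs $\log L$ have rate $r$, and the
resulting simulation satisfies
\begin{equation}\label{eq:sampler}
N_{x^n}\ge\tfrac12\min\{V_{x^n},\,e^{nr}Q_{t^n}\}.
\end{equation}

Fix $x^n$, draw $Y^n\sim V_{x^n}$, and evaluate all functions at $Y^n$. Then
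$S=\log(e^{nr}Q_{t^n}/V_{x^n})$. By \eqref{eq:sampler}, \eqref{eq:letter} and
\eqref{eq:balance}, with probability at least $3/4$,
\[
\log\frac{V_{x^n}}{N_{x^n}}\le\log2-\min\{0,S\}
\qquad\text{and}\qquad
\rho\log\frac{V_{x^n}}{W^n_{x^n}}\le n(\Gamma+\epsilon)+\min\{0,S\}.
\]
The two minima cancel when we add these inequalities. Therefore
\begin{equation}
\sum_{y^n}(W^n_{x^n})^\alpha N_{x^n}^{1-\alpha}
\ge\E\bigg[\Big(\Big(\frac{W^n_{x^n}}{V_{x^n}}\Big)^{\rho}\,
\frac{N_{x^n}}{V_{x^n}}\Big)^{1-\alpha}\bigg]
\ge\tfrac34\Big(\tfrac12e^{-n(\Gamma+\epsilon)}\Big)^{1-\alpha}.
\end{equation}
This holds for every $x^n$, so $D_\alpha(W^n,N)\le n(\Gamma+\epsilon)+O(1)$.
Hence $\Esc{\alpha}(W,r)\le\Gamma+\epsilon$, and $\epsilon$ is arbitrary.
\end{IEEEproof}

\subsection{Converse Bound}

\begin{proposition}\label{prop:sc-conv}
For all $\alpha\in[0,\infty]$ and $r\ge0$, $\Esc{\alpha}(W,r)\ge\Gamma$.
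\end{proposition}
\begin{IEEEproof}
By~\eqref{eq:lower}, $\Esc{\beta}(W,r)\ge|I_\beta-r|^+$ for every order $\beta$.
This is the claim for $\alpha\in\{0\}\cup[1,\infty]$. Now let
$0<\alpha\le\beta<1$. For distributions $\mu,\nu$, Jensen's inequality under
$\nu$ gives
$\sum\mu^\alpha\nu^{1-\alpha}\le(\sum\mu^\beta\nu^{1-\beta})^{\alpha/\beta}$,
that is,
\begin{equation}
D_\alpha(\mu\|\nu)\ge\frac{\alpha(1-\beta)}{\beta(1-\alpha)}\,D_\beta(\mu\|\nu).
\end{equation}
Hence
$\Esc{\alpha}(W,r)\ge\frac{\alpha(1-\beta)}{\beta(1-\alpha)}(I_\beta-r)$. This
also holds for $\beta=1$, where the right side is zero. Maximize over $\beta$.
\end{IEEEproof}

\section{Conclusion and Discussion}\label{sec:conclusion}

Both exponents of channel simulation follow from two pointwise inequalities and
one balancing argument. The argument also explains the ranges of optimization in
the formulas. In the strong converse exponent the parameter
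$t=\frac{\alpha(1-\beta)}{\beta(1-\alpha)}$ runs over $[0,1]$ because the
sampler keeps the fraction $e^{\min\{0,S\}}$ of its target, and $\min\{0,S\}$
has slopes $0$ and $1$. In the reliability function $t=\beta-1$ starts at
$s=|\alpha-1|^+$ because a log-likelihood ratio that exceeds the communication
cost by a large amount $S$ is penalized by $e^{sS}$.

The two hard bounds are obtained only up to factors $e^{o(n)}$. The method of
types can give polynomial prefactors, as in the converse of~\cite{OCCB}, and we
have not tried to match them. It would be interesting to know whether the
balancing lemma also shortens the classical-quantum results of~\cite{OYB}. The
identities \eqref{eq:pi} and~\eqref{eq:tilt} are pointwise, so they would need a
noncommutative substitute.

\appendices
\section{Proof of Theorem~\ref{thm:rate}}

Let $R$ be the claimed value of the simulation rate.

If $r>R$, then $\Erf{\alpha}(W,r)>0$ by Theorem~\ref{thm:rf}. This is immediate
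if $\alpha\in\{0,\infty\}$ or $r\ge I_\infty$. Otherwise take $\beta=\alpha$
in~\eqref{eq:rf} when $\alpha>1$. When $\alpha\le1$, take $\beta>1$ so close to
$1$ that $I_\beta<r$. Hence the error tends to zero along some sequence of rate
at most $r$.

If $0\le r<R$, then $\Esc{\alpha}(W,r)>0$ by Theorem~\ref{thm:sc}. For
$\alpha\in(0,1)$, take $\beta<1$ so close to $1$ that $\beta\ge\alpha$ and
$I_\beta>r$; the other orders are immediate. Hence the error is unbounded along
every sequence of rate at most $r$. Therefore
$R_{\rm RST}^{(\alpha)}(W)=R$.\hfill$\blacksquare$

\end{document}
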